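\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand\e{\epsilon}
\newcommand\R{{\mathbb R}}
\newcommand\GG{{\mathcal G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for a nearly critical elliptic system]{Blow-up for a nearly critical elliptic system: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lane--Emden system, critical hyperbola, least energy solutions, Robin function.}

\begin{abstract}
Let $(u_\e,v_\e)$ be positive least energy solutions of
\[
-\Delta u_\e=v_\e^p,\quad -\Delta v_\e=u_\e^{q_\e}\quad\mbox{in }\Omega,
\qquad u_\e=v_\e=0\quad\mbox{on }\partial\Omega,
\]
where $(p,q_\e)$ tends to the critical hyperbola from below. Guerra found the location, rate and shape of their blow-up for convex $\Omega$ and $p\ge1$. We give a short proof of his theorems that needs neither hypothesis. The decay of the rescaled solutions follows from H\"older's inequality. One comparison of $u_\e^{q_\e}$ with its own translates and dilates then keeps the blow-up point away from the boundary, locates it, and gives the rate. The point is shown to be a global extremum of the relevant Robin function.
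\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_\e=v_\e^p,\quad -\Delta v_\e=u_\e^{q_\e},\quad u_\e,v_\e>0&\mbox{in }\Omega,\\
u_\e=v_\e=0&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}
The exponent $p$ is fixed, $\e>0$ is small, and
\begin{equation}\label{exps}
\frac2{N-2}<p\le p^*:=\frac{N+2}{N-2},\qquad
\frac N{p+1}+\frac N{q_\e+1}=N-2+\e .
\end{equation}
Let $q$ be the limit of $q_\e$ as $\e\to0$, and put
\[
\alpha=\frac N{q+1},\qquad \beta=\frac N{p+1}.
\]
Then $0<\alpha\le\beta$, and $(p,q)$ lies on the critical hyperbola $\alpha+\beta=N-2$.

A solution of \eqref{sys} in $C^2(\bar\Omega)^2$ has \emph{least energy} if $u_\e$ attains
\begin{equation}\label{Se}
S_\e=\inf\Big\{\int_\Omega|\Delta u|^{\frac{p+1}p}\,dx\ :\
u\in W^{2,\frac{p+1}p}\cap W_0^{1,\frac{p+1}p}(\Omega),\ \|u\|_{L^{q_\e+1}(\Omega)}=1\Big\}.
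\end{equation}
Such solutions exist, see \cite{W,BMR}. We write $S$ for the Sobolev constant, that is, the same infimum over $C_c^\infty(\R^N)$ with $q$ in place of $q_\e$.

For the single equation $-\Delta u=u^{p^*-\e}$, the blow-up of least energy solutions was described by Han \cite{H} and Rey \cite{R}, after work on the ball in \cite{AP,BP}. Flucher and Wei \cite{FW} showed that it takes place at a global extremum of the Robin function. The biharmonic case $p=1$ is treated in \cite{CG,BE}.

The system \eqref{sys} was analysed by Guerra \cite{G}, for convex $\Omega$ and $p\ge1$. He excludes boundary blow-up by moving planes, and proves a decay estimate by a Kelvin transform and the weighted Hardy--Littlewood--Sobolev inequality. The rate and the location come from Pohozaev identities and boundary integral identities for Green's functions. Choi and Kim \cite{CK} removed both hypotheses. They use a Brezis--Kato argument in weighted spaces, local Pohozaev identities, and a delicate boundary estimate whose verification is computer assisted for some $N$ and $p$. Kim and Moon \cite{KM} studied solutions of bounded energy in convex domains, and corrected some of the constants in \cite{G,CK}. Our purpose is to prove Guerra's theorems, in the generality of \cite{CK}, without any of these tools.

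The limit profile is the \emph{ground state} $(U,V)$. This is the positive solution of
\begin{equation}\label{limit}
-\Delta U=V^p,\quad -\Delta V=U^q\quad\mbox{in }\R^N,\qquad U(0)=\max U=1,
\end{equation}
which vanishes at infinity and for which $U$ is extremal in the Sobolev inequality. It is radial \cite{L} and unique \cite{HvV,W}; we use this only to give the limit its name. Set
\[
A=\int_{\R^N}U^q,\qquad a=\lim_{|y|\to\infty}|y|^{N-2}V(y),\qquad
E=S^{\frac{p(q+1)}{pq-1}}=S^{\frac{Np}{2(p+1)}}.
\]
We shall see that $A$ and $a$ are finite and positive, and that $E=\int U^{q+1}=\int V^{p+1}$.

Let $\sigma_N$ be the area of the unit sphere and $\Gamma(x)=|x|^{2-N}/((N-2)\sigma_N)$. Let $G$ be the Dirichlet Green's function of $-\Delta$ in $\Omega$, and put
\[
g(x,\xi)=G(x,\xi)-\Gamma(x-\xi),\qquad \phi(\xi)=g(\xi,\xi).
\]
The Robin function $\phi$ is smooth and negative. For $p<N/(N-2)$ let $\tilde G(\cdot,\xi)$ solve $-\Delta\tilde G(\cdot,\xi)=G^p(\cdot,\xi)$ in $\Omega$ with zero boundary values, and put
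\[
\tilde g(x,\xi)=\tilde G(x,\xi)-\frac{|x-\xi|^{2}\,\Gamma^p(x-\xi)}{(p(N-2)-2)(N-p(N-2))},
\qquad \tilde\phi(\xi)=\tilde g(\xi,\xi).
\]
With $G$ extended by zero, one has
\begin{equation}\label{formula}
\tilde\phi(\xi)=-\int_{\R^N}\big[\Gamma^{p+1}(x-\xi)-G^{p+1}(x,\xi)\big]\,dx ,
\end{equation}
and $\tilde\phi$ is negative and of class $C^1$; see Lemma \ref{Lphi}.

The following statements correspond to Theorems 1.1--1.3 of \cite{G}. We write $M_\e=\|u_\e\|_{L^\infty(\Omega)}$.

\begin{theorem}\label{T1}
Assume \eqref{exps}, and let $(u_\e,v_\e)$ be least energy solutions of \eqref{sys}. Every sequence $\e\to0$ has a subsequence for which the following holds with some $x_0\in\Omega$.

a) The functions $u_\e$ and $v_\e$ tend to zero in $C^1_{\rm loc}(\bar\Omega\setminus\{x_0\})$, and
\[
|\Delta u_\e|^{\frac{p+1}p}\rightharpoonup\|V\|_{L^{p+1}(\R^N)}^{p+1}\,\delta_{x_0}
\quad\mbox{as measures.}
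\]

b) The point $x_0$ is a global maximum point, and hence a critical point, of $\phi$ if $p\ge N/(N-2)$, and of $\tilde\phi$ if $p<N/(N-2)$.
\end{theorem}

\begin{theorem}\label{T2}
Along the subsequence of Theorem \ref{T1},
\begin{align*}
\e M_\e^{\frac{N-2}\alpha}&\to\frac{(N-2)A}{E}\,\|V\|_{L^p(\R^N)}^p\,|\phi(x_0)|
&&\mbox{if }p>\tfrac N{N-2},\\
\frac{\e M_\e^{\frac{N-2}\alpha}}{\log M_\e}&\to\frac{(N-2)A}{E}\,\frac{\sigma_Na^p}\alpha\,|\phi(x_0)|
&&\mbox{if }p=\tfrac N{N-2},\\
\e M_\e^{\frac{p(N-2)-2}\alpha}&\to\frac{\alpha A^{p+1}}{E}\,|\tilde\phi(x_0)|
&&\mbox{if }p<\tfrac N{N-2}.
\end{align*}
\end{theorem}

\begin{theorem}\label{T3}
Along the same subsequence, $M_\e v_\e\to A\,G(\cdot,x_0)$ and
\begin{align*}
M_\e^{\beta/\alpha}u_\e&\to\|V\|_{L^p(\R^N)}^p\,G(\cdot,x_0)&&\mbox{if }p>\tfrac N{N-2},\\
\frac{M_\e^{\beta/\alpha}}{\log M_\e}\,u_\e&\to\frac{\sigma_Na^p}\alpha\,G(\cdot,x_0)&&\mbox{if }p=\tfrac N{N-2},\\
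M_\e^{(\beta+p(N-2)-N)/\alpha}u_\e&\to A^p\,\tilde G(\cdot,x_0)&&\mbox{if }p<\tfrac N{N-2}.
\end{align*}
These limits hold in $C^{1,s}_{\rm loc}(\bar\Omega\setminus\{x_0\})$ for every $s\in(0,1)$.
\end{theorem}

\begin{remark}
The constants above differ from those printed in \cite{G} in the power of $S$ and by factors $N-2$, $\sigma_N$ and $\alpha$. They agree with the corrected values in \cite{KM}. The variant with a linear perturbation, also stated in \cite{G}, is not considered here.
\end{remark}

\begin{remark}
In \cite{G,CK} the point $x_0$ is characterized as a critical point. Its global extremality is the analogue of \cite{FW}, and we know of no earlier proof for the system. It implies that the limits in Theorem \ref{T2} do not depend on the subsequence.
\end{remark}

The idea of the proof is the following. The function $f=u_\e^{q_\e}$ maximizes the $L^{p+1}$ norm of the Green potential among all functions with the same $L^{(q_\e+1)/q_\e}$ norm. For the Newtonian potential, the quotient of these two norms is invariant under translations, and a dilation by $\lambda$ multiplies it by exactly $\lambda^\e$. Hence, when $f$ is compared with its own translates and dilates, the Newtonian quotient cancels and need not be expanded. Only the loss in passing from $\Gamma$ to $G$ has to be computed, and only to leading order.

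Several ingredients are borrowed. The dual quotient, and the identification of the blow-up limit as a Hardy--Littlewood--Sobolev extremal, appear in \cite{CK2}; Lemma \ref{Lblow} is known, and we include a proof. Testing a maximizer against its translates is a familiar device in the theory of steady vortices, see \cite{T}. The decay estimate combines Hedberg's splitting of a potential \cite{He} with the absorption of a small critical norm, as in \cite{BK}. Apart from the uniqueness of $(U,V)$, we assume only the Hardy--Littlewood--Sobolev inequality and the linear theory of the Dirichlet problem \cite{GT}.

\section{Preliminaries}\label{prelim}

Functions on $\Omega$ are extended by zero. Integrals with no domain are over $\R^N$, and $\|\cdot\|_r$ is the norm of $L^r(\R^N)$. The positive constants $c,C$ do not depend on $\e$, which is always small, and $X\sim Y$ means $X/Y\to1$. We set $\GG f=\int_\Omega G(\cdot,y)f(y)\,dy$, so that $0\le\GG f\le\Gamma*f$ when $f\ge0$.

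The Hardy--Littlewood--Sobolev inequality \cite{L} says that $f\mapsto\Gamma*f$ is bounded from $L^{(p+1)/p}$ to $L^{q+1}$. Since $\Delta C_c^\infty(\R^N)$ is dense in $L^{(p+1)/p}$, this operator and its adjoint have norm $K:=S^{-p/(p+1)}=E^{-2/N}$:
\begin{equation}\label{HLS}
\|\Gamma*f\|_{q+1}\le K\|f\|_{\frac{p+1}p},\qquad
\|\Gamma*f\|_{p+1}\le K\|f\|_{\frac{q+1}q}.
\end{equation}
Likewise, by \eqref{Se}, the operator $\GG\colon L^{(p+1)/p}\to L^{q_\e+1}$ and its adjoint have norm $K_\e:=S_\e^{-p/(p+1)}$. Put
\[
E_\e=\int_\Omega\nabla u_\e\cdot\nabla v_\e=\int u_\e^{q_\e+1}=\int v_\e^{p+1}.
\]
As $u_\e$ attains $S_\e$,
\[
K_\e=\frac{\|u_\e\|_{q_\e+1}}{\|v_\e^p\|_{(p+1)/p}}=E_\e^{-\frac{2-\e}N}
=\frac{\|v_\e\|_{p+1}}{\|u_\e^{q_\e}\|_{(q_\e+1)/q_\e}} .
\]
Thus, whether or not $f$ vanishes outside $\Omega$,
\begin{equation}\label{dual}
\|\GG f\|_{p+1}\le K_\e\|f\|_{\frac{q_\e+1}{q_\e}},
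\qquad\mbox{with equality for } f=u_\e^{q_\e}.
\end{equation}
Any function in $C_c^\infty(\R^N)$ can be shrunk into $\Omega$ without changing its critical Sobolev quotient. Using it in \eqref{Se} gives $\limsup S_\e\le S$, that is,
\begin{equation}\label{upper}
\limsup_{\e\to0}E_\e\le E .
\end{equation}

The scaling exponents of \eqref{sys} are
\[
\alpha_\e=\frac{N_\e}{q_\e+1},\qquad\beta_\e=\frac{N_\e}{p+1},\qquad\mbox{where } N_\e=\frac{2N}{2-\e}.
\]
They satisfy $p\beta_\e=\alpha_\e+2$ and $q_\e\alpha_\e=\beta_\e+2$, and they differ from $\alpha,\beta$ by $O(\e)$. Choose $x_\e\in\Omega$ and $\mu=\mu(\e)$ with $u_\e(x_\e)=M_\e=\mu^{-\alpha_\e}$. The functions
\[
U_\e(y)=\mu^{\alpha_\e}u_\e(x_\e+\mu y),\qquad V_\e(y)=\mu^{\beta_\e}v_\e(x_\e+\mu y)
\]
solve \eqref{sys} in $\Omega_\e=(\Omega-x_\e)/\mu$, and $U_\e\le U_\e(0)=1$. Writing
\[
F_\e=U_\e^{q_\e},\qquad Z_\e=\Gamma*F_\e,
\]
we have
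\begin{equation}\label{sub}
U_\e\le\Gamma*V_\e^p,\qquad V_\e\le Z_\e,\qquad
\int U_\e^{q_\e+1}=\int V_\e^{p+1}=\mu^{N_\e-N}E_\e .
\end{equation}

\begin{lemma}\label{Lblow}
Along a subsequence, $x_\e\to x_0\in\bar\Omega$, $\mu\to0$, $\mu^\e\to1$, and $(U_\e,V_\e)\to(U,V)$ locally uniformly. The functions $Z_\e$ are uniformly bounded and tend to $V$ pointwise. Moreover $U_\e^{q_\e+1}\to U^{q+1}$ and $V_\e^{p+1}\to V^{p+1}$ in $L^1(\R^N)$, and both limits have integral $E$.
\end{lemma}

\begin{proof}
Since $\GG$ is bounded on $L^\infty$, we have $M_\e\le CM_\e^{pq_\e}$. As $pq>1$, this gives $\mu\le C$. By \eqref{upper}, the integrals in \eqref{sub} then have upper limit at most $E$, and H\"older's inequality yields
\begin{equation}\label{tails}
\int_{|y-x|>R}\Gamma(x-y)F_\e(y)\,dy\le CR^{\e-\beta},\qquad
\int_{|y-x|>R}\Gamma(x-y)V_\e^p(y)\,dy\le CR^{-\alpha}.
\end{equation}
Taking $R=1$ and using $F_\e\le1$, we get $V_\e\le Z_\e\le C$. The domains $\Omega_\e$ are uniformly smooth because $\mu\le C$. By the interior and boundary gradient estimates, $U_\e$ and $V_\e$ are therefore uniformly Lipschitz on $\R^N$.

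Pass to a subsequence along which $x_\e$ converges and $(U_\e,V_\e)$ converges locally uniformly. Call the limit $(U,V)$; then $U(0)=\max U=1$. By \eqref{tails}, $Z_\e\to\Gamma*U^q$ and $\Gamma*V_\e^p\to\Gamma*V^p$ pointwise. Hence $U\le\Gamma*V^p$ and $V\le\Gamma*U^q$, while $\int U^{q+1}\le E$ by Fatou's lemma. From \eqref{HLS},
\[
\|U\|_{q+1}\le\|\Gamma*V^p\|_{q+1}\le K\|V\|_{p+1}^p\le K\|\Gamma*U^q\|_{p+1}^p
\le K^{p+1}\|U\|_{q+1}^{pq}\le\|U\|_{q+1},
\]
where the last step uses $K^{p+1}E^{(pq-1)/(q+1)}=1$. So equality holds at every step, and
\[
U=\Gamma*V^p,\qquad V=\Gamma*U^q,\qquad \int U^{q+1}=\int V^{p+1}=E .
\]
In particular $U$ is extremal. The functions $U,V$ are positive, and they vanish at infinity because they are Lipschitz with an integrable power. Thus $(U,V)$ is the ground state.

Since $U>0$, every ball lies in $\Omega_\e$ for small $\e$, so $\mu\to0$. By Fatou's lemma the integrals in \eqref{sub} tend to $E$, which gives the convergence in $L^1$. Together with \eqref{upper}, it also gives $\mu^{N_\e-N}\to1$, that is, $\mu^\e\to1$.
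\end{proof}

We keep this subsequence from now on. Note that $M_\e\sim\mu^{-\alpha}$. The next lemma is proved in Section \ref{decay}.

\begin{lemma}\label{Ldecay}
There is $m>N$ such that $F_\e(y)\le C(1+|y|)^{-m}$ on $\R^N$.
\end{lemma}

It follows that $F_\e\to U^q$ in $L^1$ and that, for $|y|\ge1$,
\[
\frac{Z_\e(y)}{\Gamma(y)}=\int_{|y'-y|>|y|/2}\frac{|y|^{N-2}}{|y-y'|^{N-2}}\,F_\e(y')\,dy'+O(|y|^{N-m}).
\]
The fraction under the integral is at most $2^{N-2}$ and tends to $1$ as $|y|\to\infty$. By dominated convergence,
\begin{equation}\label{Z}
Z_\e(y)\le C(1+|y|)^{2-N},\qquad
\frac{Z_\e(y)}{\Gamma(y)}\to A\quad\mbox{as }(\e,|y|)\to(0,\infty).
\end{equation}
In particular $a=A/((N-2)\sigma_N)$.

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Fix $\lambda>0$ and points $\xi_\e\to\xi\in\bar\Omega$. With $t=\lambda\mu$, define
\[
f_\e(x)=t^{-N}F_\e\Big(\frac{x-\xi_\e}t\Big),\qquad
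w_\e(x)=(\Gamma*f_\e)(x)=t^{2-N}Z_\e\Big(\frac{x-\xi_\e}t\Big),\qquad z_\e=\GG f_\e .
\]
The relative loss in passing from $\Gamma$ to $G$ is
\[
d_\e(\lambda,\xi_\e)=\frac{D_\e}{\int w_\e^{p+1}},\qquad\mbox{where }
D_\e=\int\big(w_\e^{p+1}-z_\e^{p+1}\big).
\]
A change of variables and \eqref{exps} give
\[
\frac{\|\GG f_\e\|_{p+1}}{\|f_\e\|_{(q_\e+1)/q_\e}}
=\big(1-d_\e(\lambda,\xi_\e)\big)^{\frac1{p+1}}\,(\lambda\mu)^\e\,
\frac{\|Z_\e\|_{p+1}}{\|F_\e\|_{(q_\e+1)/q_\e}} .
\]
For $(\lambda,\xi_\e)=(1,x_\e)$ the function $f_\e$ is a multiple of $u_\e^{q_\e}$, so the left side is then maximal by \eqref{dual}. The last quotient cancels, and we obtain the basic inequality
\begin{equation}\label{key}
\lambda^{(p+1)\e}\big(1-d_\e(\lambda,\xi)\big)\le1-d_\e(1,x_\e)
\qquad\mbox{for all }\lambda>0,\ \xi\in\Omega .
\end{equation}

To describe the size of $d_\e$, put $\kappa=\min\{N-2,\ p(N-2)-2\}>0$ and
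\[
I(t)=\begin{cases}
\|V\|_p^p\;t^{N-p(N-2)}&\mbox{if }p>\frac N{N-2},\\
\sigma_Na^p\log(1/t)&\mbox{if }p=\frac N{N-2},\\
1&\mbox{if }p<\frac N{N-2},
\end{cases}
\qquad
\Phi=\begin{cases}
(p+1)A\,|\phi|&\mbox{if }p\ge\frac N{N-2},\\
A^{p+1}|\tilde\phi|&\mbox{if }p<\frac N{N-2}.
\end{cases}
\]
We set $\Phi=+\infty$ on $\partial\Omega$. Finally let $\theta_\e=E^{-1}\mu^{p(N-2)-2}I(\mu)$. This is a constant times $\mu^\kappa$ or $\mu^\kappa\log(1/\mu)$, so $\theta_\e\to0$.

\begin{lemma}\label{Lloss}
If $\lambda>0$ and $\xi_\e\to\xi\in\bar\Omega$, then $d_\e(\lambda,\xi_\e)/\theta_\e\to\lambda^\kappa\Phi(\xi)$.
\end{lemma}

\begin{proof}
By \eqref{Z} and dominated convergence, $\int w_\e^{p+1}\sim E\,t^{2-p(N-2)}$. It is therefore enough to prove that
\begin{equation}\label{goal}
D_\e/I(t)\to\Phi(\xi).
\end{equation}
From \eqref{Z} we also have
\begin{equation}\label{w}
w_\e\le C|x-\xi_\e|^{2-N},\qquad w_\e\to A\,\Gamma(\cdot-\xi)\quad\mbox{locally uniformly in }\R^N\setminus\{\xi\}.
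\end{equation}
Moreover, if $p\ge N/(N-2)$, then $I(t)\to\infty$ and
\begin{equation}\label{mass}
\int_\omega w_\e^p\sim I(t)\quad\mbox{for every bounded open set }\omega\subset\R^N\mbox{ containing }\xi .
\end{equation}
Indeed, $\omega$ lies between two balls $B_r(\xi_\e)$ of fixed radii, and the integral over such a ball is $t^{N-p(N-2)}\int_{|y|<r/t}Z_\e^p$. For $p>N/(N-2)$ we apply dominated convergence. For $p=N/(N-2)$ we use that $Z_\e^p$ is bounded and that $Z_\e^p(y)\sim a^p|y|^{-N}$, by \eqref{Z}.

The function $h_\e=w_\e-z_\e$ is continuous and harmonic in $\Omega$. It satisfies $0\le h_\e\le w_\e$ on $\R^N$, and $h_\e=w_\e$ outside $\Omega$.

\smallskip
\emph{a) The case $\xi\in\Omega$.} By \eqref{w} and the maximum principle, $h_\e\le C$ on $\R^N$ and $h_\e\to-A\,g(\cdot,\xi)$ uniformly on $\bar\Omega$. Hence $z_\e\to A\,G(\cdot,\xi)$ locally uniformly away from $\xi$. By convexity,
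\begin{equation}\label{sandwich}
(p+1)\,z_\e^p\,h_\e\le w_\e^{p+1}-z_\e^{p+1}\le(p+1)\,w_\e^p\,h_\e .
\end{equation}

Let $p<N/(N-2)$. At the point $\xi_\e+x$, the middle term of \eqref{sandwich} is bounded by the integrable function $C\min\{|x|^{-p(N-2)},|x|^{-(p+1)(N-2)}\}$. Dominated convergence and \eqref{formula} give $D_\e\to A^{p+1}|\tilde\phi(\xi)|$.

Let $p\ge N/(N-2)$. Since $h_\e$ is bounded, \eqref{mass} and Minkowski's inequality give $\int z_\e^p\sim I(t)$. As $z_\e\le w_\e$, it follows from \eqref{mass} that
\begin{equation}\label{delta}
w_\e^p/I(t)\rightharpoonup\delta_\xi\quad\mbox{and}\quad z_\e^p/I(t)\rightharpoonup\delta_\xi
\quad\mbox{as measures on }\bar\Omega .
\end{equation}
Integrate \eqref{sandwich} over $\Omega$ and divide by $I(t)$. Both outer terms tend to $(p+1)A|\phi(\xi)|$. By \eqref{w}, the complement of $\Omega$ contributes only $O(1)$ to $D_\e$. This proves \eqref{goal}.

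\smallskip
\emph{b) The case $\xi\in\partial\Omega$.} The function $h_\e$ is superharmonic on $\R^N$. Indeed, it is harmonic in $\Omega$, and at every other point it touches the superharmonic function $w_\e$ from below. For small $r>0$ let $B'$ be the ball of radius $r$ exterior to $\Omega$ and tangent to it at $\xi$. If $x\in B_r(\xi)$, then $B'\subset B_{3r}(x)$. For small $\e$, the mean value inequality and \eqref{w} give
\[
h_\e(x)\ge\frac1{|B_{3r}|}\int_{B'}w_\e\ge c\,r^{2-N},
\]
with $c$ independent of $r$. Since $w_\e^{p+1}-z_\e^{p+1}\ge w_\e^ph_\e$, we obtain
\[
\liminf_{\e\to0}\frac{D_\e}{I(t)}\ge c\,r^{2-N}\liminf_{\e\to0}\frac1{I(t)}\int_{B_r(\xi)}w_\e^p\ge c\,r^{-\kappa}.
\]
The last step uses \eqref{mass} if $p\ge N/(N-2)$, and \eqref{w} with Fatou's lemma otherwise. Letting $r\to0$ proves \eqref{goal}.
\end{proof}

Taking $\lambda=1$ in \eqref{key} gives $d_\e(1,x_\e)\le d_\e(1,\xi)$. By Lemma \ref{Lloss}, $\Phi(x_0)\le\Phi(\xi)<\infty$ for every $\xi\in\Omega$. Therefore
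\begin{equation}\label{min}
x_0\in\Omega\qquad\mbox{and}\qquad\Phi(x_0)=\min_\Omega\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $(\lambda,\xi_\e)=(1,x_\e)$. Then $M_\e u_\e^{q_\e}=c_\e f_\e$ with $c_\e=\mu^{N-N_\e}\to1$, so
\[
M_\e v_\e=c_\e z_\e,\qquad M_\e^pu_\e=c_\e^p\,\GG(z_\e^p).
\]
By Lemma \ref{Ldecay}, $f_\e\rightharpoonup A\delta_{x_0}$, and $f_\e\le C\mu^{m-N}|x-x_\e|^{-m}$ tends to zero uniformly away from $x_0$. Linear theory (Lemma \ref{Lreg}) gives $z_\e\to A\,G(\cdot,x_0)$ in $C^{1,s}_{\rm loc}(\bar\Omega\setminus\{x_0\})$. This is the claim for $v_\e$.

In particular $z_\e^p/I(\mu)$ converges uniformly away from $x_0$. If $p\ge N/(N-2)$, it tends weakly to $\delta_{x_0}$, by \eqref{delta}. Otherwise it tends to $A^pG^p(\cdot,x_0)$ in $L^1$, by the bound in \eqref{w}. A second use of Lemma \ref{Lreg} gives
\[
\frac{M_\e^p}{I(\mu)}\,u_\e\to
\begin{cases}G(\cdot,x_0)&\mbox{if }p\ge\frac N{N-2},\\
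A^p\tilde G(\cdot,x_0)&\mbox{if }p<\frac N{N-2}.\end{cases}
\]
These are the stated limits, because $M_\e\sim\mu^{-\alpha}$ and $p\alpha=\beta+p(N-2)-N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\xi=x_0$ in \eqref{key} and take logarithms. For each fixed $\lambda$, Lemma \ref{Lloss} gives
\[
(p+1)\,\frac\e{\theta_\e}\,\log\lambda\le(\lambda^\kappa-1)\,\Phi(x_0)+o(1).
\]
Divide by $\log\lambda$. For $\lambda>1$ this bounds $\limsup\e/\theta_\e$ from above, and for $\lambda<1$ it bounds $\liminf\e/\theta_\e$ from below. Letting $\lambda\to1$ from both sides, we find
\[
\lim_{\e\to0}\frac\e{\theta_\e}=\frac{\kappa}{p+1}\,\Phi(x_0).
\]
Now insert the definitions of $\theta_\e$ and $\Phi$, and use $M_\e\sim\mu^{-\alpha}$. Here $\kappa=N-2$ if $p\ge N/(N-2)$, and $\kappa=p(N-2)-2=(p+1)\alpha$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The factors multiplying $u_\e$ and $v_\e$ in Theorem \ref{T3} tend to infinity, so both functions tend to zero in $C^1_{\rm loc}(\bar\Omega\setminus\{x_0\})$. By Lemma \ref{Lblow},
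\[
|\Delta u_\e|^{\frac{p+1}p}=\mu^{-N_\e}V_\e^{p+1}\Big(\frac{\cdot-x_\e}\mu\Big)
\rightharpoonup\|V\|_{p+1}^{p+1}\,\delta_{x_0}.
\]
This proves a). Part b) follows from \eqref{min}, since $\phi$ and $\tilde\phi$ are negative and of class $C^1$.
\end{proof}

\section{Proof of Lemma \ref{Ldecay}}\label{decay}

We need a weighted form of Hedberg's estimate \cite{He}.

\begin{lemma}\label{Lpot}
Let $k>1$ and $0<\gamma<(N-2)/k$. If $f\in L^N(\R^N)$ and $0\le f(y)\le L|y|^{-k}$, then
\[
(\Gamma*f^{\gamma+2})(x)\le C_0\,\|f\|_N^2\,\big(L|x|^{-k}\big)^\gamma\qquad\mbox{for }x\ne0 .
\]
The constant $C_0=C_0(N,k,\gamma)$ is locally bounded in $\gamma$.
\end{lemma}

\begin{proof}
Let $\eta=\|f\|_N$, which we may assume positive. Put $\ell=L|x|^{-k}$ and $r=\eta/\ell$. We cover $\R^N$ by three regions, and bound the integral of $\Gamma(x-y)f^{\gamma+2}(y)$ over each.

a) Where $|y-x|\le\min\{r,|x|/2\}$, we have $f\le2^k\ell$. The integral is at most $Cr^2\ell^{\gamma+2}=C\eta^2\ell^\gamma$.

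b) Where $|y-x|>r$, H\"older's inequality with exponents $\frac N{\gamma+2}$ and $\frac N{N-2-\gamma}$ gives the bound $C\eta^{\gamma+2}r^{-\gamma}=C\eta^2\ell^\gamma$.

c) Where $|y-x|>|x|/2$, we use $f^{\gamma+2}\le L^\gamma|y|^{-k\gamma}f^2$. H\"older's inequality with exponents $\frac N2$ and $\frac N{N-2}$ gives the bound
\[
CL^\gamma\eta^2\Big(\int_{|y-x|>|x|/2}|x-y|^{-N}|y|^{-\frac{k\gamma N}{N-2}}\,dy\Big)^{\frac{N-2}N}
=C\eta^2\ell^\gamma .
\]
The integral converges because $0<k\gamma<N-2$, and scaling gives its dependence on $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ldecay}]
Since $\beta<N-2$, we can fix $k$ with
\[
1<\frac N{\beta+2}<k<\frac{N-2}\beta .
\]
As $\alpha\le\beta$, Lemma \ref{Lpot} applies to $\gamma=\alpha_\e$ and $\gamma=\beta_\e$, with one constant $C_0$ for all small $\e$. Define
\[
W_\e=\max\big\{U_\e^{1/\alpha_\e},\,V_\e^{1/\beta_\e}\big\}.
\]
These functions are continuous, uniformly bounded and supported in $\bar\Omega_\e$. We have $V_\e^p\le W_\e^{\alpha_\e+2}$ and $F_\e\le W_\e^{\beta_\e+2}$. So by \eqref{sub}, at each point $x$,
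\begin{equation}\label{W}
W_\e^\gamma(x)\le(\Gamma*W_\e^{\gamma+2})(x)\qquad\mbox{for }\gamma=\alpha_\e\mbox{ or for }\gamma=\beta_\e .
\end{equation}
By H\"older's inequality,
\[
\|W_\e\|_{L^N(|y|>R)}\le|\Omega_\e|^{\frac\e{2N}}
\Big(\int_{|y|>R}\big(U_\e^{q_\e+1}+V_\e^{p+1}\big)\Big)^{1/N_\e}.
\]
By Lemma \ref{Lblow}, the first factor tends to $1$ and the integrand converges in $L^1$. Hence we can fix $R\ge1$ such that $C_0\|W_\e\|_{L^N(|y|>R)}^2\le1/2$ for all small $\e$.

Let $L$ be the maximum of $|y|^kW_\e(y)$, attained at a point $x$. If $|x|\le2R$, then $L\le C$. Otherwise, split the convolution in \eqref{W} at $|y|=R$. The inner part is at most $C|x|^{2-N}$, and Lemma \ref{Lpot} applies to the outer part. Multiplying by $|x|^{k\gamma}$, we get
\[
L^\gamma\le C|x|^{k\gamma-(N-2)}+\tfrac12L^\gamma\le C+\tfrac12L^\gamma .
\]
So $L\le C$ in both cases, and $W_\e\le C(1+|y|)^{-k}$. Since $F_\e\le W_\e^{\beta_\e+2}$ and $\beta_\e>\beta$, the lemma holds with $m=k(\beta+2)>N$.
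\end{proof}

\begin{remark}
The sharp bounds $U_\e\le CU$ and $V_\e\le CV$ of \cite{G,CK} follow at once. By \eqref{Z}, $V_\e\le Z_\e\le CV$, and then $U_\e\le\Gamma*V_\e^p\le C\,\Gamma*V^p=CU$.
\end{remark}

\section{Appendix}

Here we prove the two facts about Green's functions that were used above. Recall that $g$ is symmetric, and smooth on $\bar\Omega\times\Omega$.

\begin{lemma}\label{Lphi}
Let $2<p(N-2)<N$. Then $\tilde g(\cdot,\xi)$ extends continuously to $\xi$, formula \eqref{formula} holds, and $\tilde\phi\in C^1(\Omega)$.
\end{lemma}

\begin{proof}
The function $\Gamma*\Gamma^p$ is finite away from the origin, radial, and homogeneous of degree $2-p(N-2)$, and its Laplacian is $-\Gamma^p$. It is therefore the term subtracted in the definition of $\tilde g$. Hence
\[
\tilde g(x,\xi)=\int_\Omega g(x,y)\,G^p(y,\xi)\,dy-\int\Gamma(x-y)\big[\Gamma^p(y-\xi)-G^p(y,\xi)\big]\,dy .
\]
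Near $\xi$ the bracket is $O(|y-\xi|^{-(p-1)(N-2)})$, with $(p-1)(N-2)<2$, so it belongs to $L^r_{\rm loc}$ for some $r>N/2$. At infinity it is $O(|y|^{-p(N-2)})$. Thus both integrals are continuous in $x\in\Omega$, and setting $x=\xi$ gives \eqref{formula}.

Write \eqref{formula} as $\tilde\phi(\xi)=\int[G^{p+1}(\xi+y,\xi)-\Gamma^{p+1}(y)]\,dy$. For $y\ne0$ the integrand is $C^1$ in $\xi$, because $G$ vanishes on $\partial\Omega$ and $p+1>1$. Its gradient equals
\[
(p+1)\,G^p(\xi+y,\xi)\,\nabla_\xi\big[g(\xi+y,\xi)\big]
\]
if $\xi+y\in\Omega$, and zero otherwise. Locally uniformly in $\xi$, this is bounded by $C\Gamma^p(y)$, and it vanishes for $|y|>\operatorname{diam}\Omega$. Since $\Gamma^p$ is locally integrable, $\tilde\phi\in C^1(\Omega)$.
\end{proof}

\begin{lemma}\label{Lreg}
Let $x_0\in\Omega$. Suppose that nonnegative functions $\rho_\e\in C(\bar\Omega)$ converge weakly to a measure $\nu$ on $\bar\Omega$, and converge uniformly on compact subsets of $\bar\Omega\setminus\{x_0\}$. Then $\GG\rho_\e\to\int G(\cdot,y)\,d\nu(y)$ in $C^{1,s}_{\rm loc}(\bar\Omega\setminus\{x_0\})$ for every $s\in(0,1)$.
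\end{lemma}

\begin{proof}
Let $B_{2\delta}(x_0)\subset\Omega$, and let $\chi\in C_c^\infty(B_\delta(x_0))$ equal $1$ near $x_0$. The functions $(1-\chi)\rho_\e$ converge uniformly on $\bar\Omega$. By the global $W^{2,r}$ estimate \cite[Chapter 9]{GT}, their Green potentials converge in $W^{2,r}(\Omega)$ for all $r<\infty$, hence in $C^{1,s}(\bar\Omega)$. The kernel $G$ is smooth on $(\bar\Omega\setminus B_{2\delta}(x_0))\times\bar B_\delta(x_0)$, so $\GG(\chi\rho_\e)$ converges with all its derivatives on $\bar\Omega\setminus B_{2\delta}(x_0)$. The two limits add up to the potential of $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} F.V. Atkinson and L.A. Peletier, \emph{Elliptic equations with nearly critical growth}, J. Differential Equations 70 (1987), 349--365.

\bibitem{BE} M. Ben Ayed and K. El Mehdi, \emph{On a biharmonic equation involving nearly critical exponent}, NoDEA 13 (2006); arXiv:math/0401061.

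\bibitem{BMR} D. Bonheure, E. Moreira dos Santos and M. Ramos, \emph{Ground state and non-ground state solutions of some strongly coupled elliptic systems}, Trans. Amer. Math. Soc. 364 (2012), 447--491.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BP} H. Brezis and L.A. Peletier, \emph{Asymptotics for elliptic equations involving critical growth}, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 149--192.

\bibitem{CK2} W. Choi and S. Kim, \emph{Minimal energy solutions to the fractional Lane--Emden system, I: Existence and singularity formation}, arXiv:1610.02853.

\bibitem{CK} W. Choi and S. Kim, \emph{Asymptotic behavior of least energy solutions to the Lane--Emden system near the critical hyperbola}, J. Math. Pures Appl. 132 (2019); arXiv:1807.05596.

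\bibitem{CG} K.-S. Chou and D. Geng, \emph{Asymptotics of positive solutions for a biharmonic equation involving critical exponent}, Differential Integral Equations 13 (2000), 921--940.

\bibitem{FW} M. Flucher and J. Wei, \emph{Semilinear Dirichlet problem with nearly critical exponent, asymptotic location of hot spots}, Manuscripta Math. 94 (1997), 337--346.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{G} I.A. Guerra, \emph{Solutions of an elliptic system with a nearly critical exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 181--200. We refer to the arXiv version of May 2006.

\bibitem{H} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

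\bibitem{He} L.I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HvV} J. Hulshof and R.C.A.M. van der Vorst, \emph{Asymptotic behaviour of ground states}, Proc. Amer. Math. Soc. 124 (1996), 2423--2431.

\bibitem{KM} S. Kim and S.-H. Moon, \emph{Asymptotic analysis on positive solutions of the Lane--Emden system with nearly critical exponents}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2202.13599.

\bibitem{L} E.H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{R} O. Rey, \emph{Proof of two conjectures of H. Brezis and L.A. Peletier}, Manuscripta Math. 65 (1989), 19--37.

\bibitem{T} B. Turkington, \emph{On steady vortex flow in two dimensions, I}, Comm. Partial Differential Equations 8 (1983), 999--1030.

\bibitem{W} X.-J. Wang, \emph{Sharp constant in a Sobolev inequality}, Nonlinear Anal. 20 (1993), 261--268.

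\end{thebibliography}

\end{document}
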